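\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\DX}{\vec{\chi}}

\begin{document}

\title{Fractional dichromatic number and minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fractional dichromatic number of a graph is the largest value, over all
its orientations, of the least total weight of a fractional cover of the
vertices by acyclic sets. Mohar and Wu established a fractional form of a
conjecture of Erd\H{o}s and Neumann-Lara: this number is at least
$\frac14 t/\log_2(2et^2)$ when the fractional chromatic number is at least
$t$. We give a short proof, in which a single vertex-deletion argument replaces
their analysis of sparse sets. The proof also raises the bound from
$(\frac18-o(1))\,t/\log_2 t$ to $(\frac12-o(1))\,t/\log_2 t$.
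\end{abstract}

\section{Introduction}

All graphs are finite, simple and nonempty, and logarithms are binary.
A set of vertices of a digraph $D$ is \emph{acyclic} if it induces no directed
cycle. Write $\chi(D)$ for the least number of acyclic sets that cover $D$.
The \emph{dichromatic number} $\DX(G)$ of a graph $G$ is the largest value of
$\chi(D)$ among the orientations $D$ of $G$. The following problem goes back to
1979.

\begin{conj}[Erd\H{o}s and Neumann-Lara \cite{E}]
\label{conj:ENL}
Graphs of bounded dichromatic number have bounded chromatic number.
\end{conj}

We are concerned with its fractional form. A \emph{fractional coloring} of $G$
assigns a number $x_A\ge0$ to each independent set $A$ so that
$\sum_{A\ni v}x_A\ge1$ for every vertex $v$. The least possible value of
$\sum_A x_A$ is the \emph{fractional chromatic number} $\chi_f(G)$. Using the
acyclic sets of a digraph $D$ instead defines $\chi_f(D)$, and the
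\emph{fractional dichromatic number} $\DX_f(G)$ is the largest value of
$\chi_f(D)$ among the orientations $D$ of $G$. These parameters are all at
least~$1$.

For a function $w$ on the vertices, put $w(A)=\sum_{v\in A}w(v)$. The only
outside result needed for the main theorem is this instance of linear
programming duality (see \cite{GR}).

\begin{lem}
\label{lem:dual}
$\chi_f(G)$ is the maximum of $w(V(G))$ over all $w:V(G)\to[0,\infty)$ such that
$w(I)\le1$ for every independent set $I$.
\end{lem}

Our aim is a short proof of the following theorem.

\begin{thm}[Mohar and Wu \cite{MW}]
\label{thm:MW}
If $\chi_f(G)\ge t\ge1$, then
$$\DX_f(G)\ge\frac{t}{4\log(2et^2)}.$$
\end{thm}

(The restriction $t\ge1$ is tacit in \cite{MW}; it keeps the denominator away
from zero.) The argument gives a stronger statement.

\begin{thm}
\label{thm:main}
If $\chi_f(G)\ge t\ge1$ and $d$ is a positive integer with
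$2^{d/2}\ge 2e\lceil t\rceil(d+1)$, then
$$\DX_f(G)\ge\frac{t}{d+1}.$$
\end{thm}

Both theorems are proved in Section~\ref{sect:proof}. For large $t$ we may take
$d=\lceil 2\log t+2\log\log t+8\rceil$, and so
$\DX_f(G)\ge(\frac12-o(1))\,t/\log t$. This is asymptotically four times the
bound in Theorem~\ref{thm:MW}. At most a further factor of $2$ can be gained,
because $\DX(K_n)\le(1+o(1))\,n/\log n$; see \cite{E,MW}. In
Section~\ref{sect:random} we note that for random subgraphs the same argument
is asymptotically exact.

\subsection*{Previous work}

The dichromatic number was introduced in \cite{E,NL}. The closest work to ours
is the original proof of Theorem~\ref{thm:MW}, and we keep its framework.
Sorting the vertices by dual weight, the notion of a principal set, the union
bound over principal sets in a random orientation, and the plan of splitting an
acyclic set into a light part and a part with few colors are all due to Mohar
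and Wu \cite{MW}. So is the use of out-degree sequences to count acyclic
orientations in this setting, although the count itself is older \cite{MT}.
They later applied the framework to random subgraphs \cite{MWr} and to
triangle-free subgraphs \cite{MWt}.

The proofs in \cite{MW,MWr} examine an acyclic or independent set in order of
weight and track the average degrees of its initial segments. This requires a
notion of sparseness relative to a host set, a characterization of sparse sets,
a bound on their weight, and a split into three parts, two of which are sparse
in different hosts. Our change is to use minimum degree, and to order the set by
deleting its vertices one at a time. A deleted vertex either has small degree or
can be charged to its own block of heavier vertices. Sparse sets are then not
needed, and all that remains of their weight bound is one line of averaging.
Minimum degree also removes the convexity estimate from the probabilistic step.

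The deletion procedure is a variant of the classical one behind the
Szekeres--Wilf bound \cite{SW}. A union bound over sets of large minimum degree
appears in an argument of Alon, Krivelevich and Sudakov \cite{AKS} (see also
\cite{BKN}), where the loss is logarithmic in the number of vertices.

\section{Principal sets and minimum degree}
\label{sect:proof}

Let $\chi_f(G)\ge t\ge1$ and $V=V(G)$. By Lemma~\ref{lem:dual} and scaling,
there are nonnegative weights $w$ with $w(V)=t$ such that every independent set
has weight at most $1$. Number the vertices so that
$w(v_1)\ge\dots\ge w(v_n)$, and put $s=\lceil t\rceil$.

Following \cite{MW}, call a set of $k\ge1$ vertices \emph{principal} if it
contains no $v_i$ with $i>sk$. For a positive integer $d$, call a set $X$
\emph{$d$-dense} if it is principal and $G[X]$ has minimum degree at least $d$.

\begin{lem}
\label{lem:orient}
If $2^{d/2}\ge2es(d+1)$, then $G$ has an orientation in which no $d$-dense set
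is acyclic.
\end{lem}

\begin{lem}
\label{lem:delete}
If $A\subseteq V$ has no $d$-dense subset, then $w(A)\le d+1$.
\end{lem}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the orientation $D$ from Lemma~\ref{lem:orient}. Subsets of acyclic sets
are acyclic, so Lemma~\ref{lem:delete} gives $w(A)\le d+1$ for every acyclic set
$A$. Hence every fractional coloring $(x_A)$ of $D$ satisfies
\[
 t=w(V)\le\sum_A x_A\,w(A)\le(d+1)\sum_A x_A. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MW}]
Let $\ell=\log(2et^2)>2$ and $d=\lceil2\ell\rceil$, so that $d+2<4\ell$.
If $t\le4\ell$, the claim follows from $\DX_f(G)\ge1$. Otherwise $d+1<t-1$, and
$$2e\lceil t\rceil(d+1)<2e(t+1)(t-1)<2^{\ell}\le2^{d/2}.$$
Theorem~\ref{thm:main} now gives $\DX_f(G)\ge t/(d+1)>t/(4\ell)$.
\end{proof}

Next comes the deletion argument.

\begin{proof}[Proof of Lemma~\ref{lem:delete}]
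Delete the vertices of $A$ one at a time, and write $a_k$ for the vertex deleted
when $k$ vertices remain. The set of these $k$ vertices is not $d$-dense, so we
can choose $a_k$ such that
\begin{itemize}
\item[(1)] $a_k$ has fewer than $d$ neighbors among the other remaining vertices
$a_1,\dots,a_{k-1}$, or
\item[(2)] $a_k=v_i$ for some $i>sk$.
\end{itemize}
The vertices satisfying (1) can be colored greedily with $d$ colors, in order of
increasing~$k$. Each color class is independent, so their total weight is at
most $d$.

If $a_k$ satisfies (2), then it comes after all $s$ vertices of the block
$B_k=\{v_{s(k-1)+1},\dots,v_{sk}\}$, and so $w(a_k)\le w(B_k)/s$. The blocks are
disjoint, so these vertices have total weight at most $w(V)/s\le1$.
\end{proof}

It remains to find the orientation.

\begin{proof}[Proof of Lemma~\ref{lem:orient}]
An acyclic orientation of a graph is determined by its out-degrees. Indeed, if
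a different orientation had the same out-degrees, then the reversed edges would
form a nonempty subdigraph with in-degree equal to out-degree at each vertex,
and such a subdigraph contains a directed cycle.

Orient the edges of $G$ independently and uniformly at random. Let $X$ be a
$d$-dense set of size $k$, and let $d_v\ge d$ be the degree of $v$ in $G[X]$.
The graph $G[X]$ has $\prod_{v\in X}2^{d_v/2}$ orientations, and by the previous
paragraph at most $\prod_{v\in X}(d_v+1)$ of them are acyclic. The hypothesis
forces $d\ge2$, and $(x+1)2^{-x/2}$ is decreasing for $x\ge2$. Therefore
$$
 \Pr(X\text{ is acyclic})\le\prod_{v\in X}\frac{d_v+1}{2^{d_v/2}}
 \le\Bigl(\frac{d+1}{2^{d/2}}\Bigr)^k\le(2es)^{-k}.
$$
There are at most $\binom{sk}{k}\le(es)^k$ principal sets of size $k$. So the
probability that some $d$-dense set is acyclic is at most
$\sum_{k=1}^n2^{-k}<1$.
\end{proof}

A $d$-dense set has more than $d$ vertices, so the last sum may start at
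$k=d+1$. Thus a random orientation attains the bound in Theorem~\ref{thm:main}
with probability greater than $1-2^{-d}$.

\section{Random subgraphs}
\label{sect:random}

Let $G_{1/2}$ be obtained from $G$ by keeping each edge independently with
probability $\frac12$. Mohar and Wu \cite{MWr} gave a lower bound for
$\chi_f(G_{1/2})$ whose denominator has leading term $4\log t$.
Lemma~\ref{lem:delete} halves this term.

\begin{thm}
If $\chi_f(G)\ge t\ge1$ and $d=\lceil2\log(2e\lceil t\rceil)\rceil$, then
$\chi_f(G_{1/2})\ge t/(d+1)$ with probability greater than $1-2^{-d}$.
\end{thm}

\begin{proof}
Keep the notation of Section~\ref{sect:proof}. A $d$-dense set of size $k$ spans
at least $dk/2$ edges of $G$, so it is independent in $G_{1/2}$ with probability
at most $2^{-dk/2}\le(2es)^{-k}$. By the same union bound, with probability
greater than $1-2^{-d}$ no $d$-dense set is independent in $G_{1/2}$. In that
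case every independent set of $G_{1/2}$ has weight at most $d+1$ by
Lemma~\ref{lem:delete}, and we apply Lemma~\ref{lem:dual} to $G_{1/2}$ with the
weights $w/(d+1)$.
\end{proof}

For $G=K_n$, Bollob\'as \cite{B} showed that
$\chi(G_{1/2})=(1+o(1))\,n/(2\log n)$ with probability tending to $1$. Hence the
leading term $2\log t$ cannot be lowered here, and the bound $d+1$ in
Lemma~\ref{lem:delete} cannot be improved by a constant factor.

\end{document}
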